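# The total variation Wasserstein flow from measure data: smoothing, instantaneous positivity, and extinction in a universal time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Santambrogio solved the Wasserstein gradient flow of the total variation on the torus for initial densities lying between two positive constants. We obtain solutions in the same sense for every probability measure whose absolutely continuous part satisfies a logarithmic integrability condition. Atoms and zeros of infinite order are allowed. The solutions are immediately bounded above and below, satisfy sharp smoothing estimates independent of the datum, and become exactly uniform after a time depending only on the dimension. For arbitrary probability measures, on the torus or on $\mathbb R^d$, we construct varifold solutions with the same $BV$ and $L^\infty$ smoothing.

## 1. Introduction

Let $\mathbb T=\mathbb R^d/\mathbb Z^d$, $d\ge1$. Let $J(\rho)=\int|D\rho|$, with $J=\infty$ on measures that have no $BV$ density. The Wasserstein gradient flow of $J$ is
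$$\partial_t\rho=\operatorname{div}(\rho\nabla K),\qquad K=-\operatorname{div}\frac{D\rho}{|D\rho|}.\tag{1}$$
Throughout, $c$ and $C$ are positive constants depending only on $d$.

A vector field $z$ *calibrates* $f\in BV\cap L^\infty$ if
$$|z|\le1,\qquad K:=-\operatorname{div}z\in L^2,\qquad \int fK=J(f).$$
A *weak solution* on an open time interval $I$ is a $W_2$-continuous curve of probability densities $\rho\in L^\infty_{\rm loc}(I;BV\cap L^\infty)$, together with a field $z$, such that:

- $z_t$ calibrates $\rho_t$ for a.e. $t$;
- $K=-\operatorname{div}z\in L^2_{\rm loc}(I;H^1)$;
- $\partial_t\rho=\operatorname{div}(\rho\nabla K)$ in distributions.

This is the notion of [CP, LS], in the local-in-time form obtained in [LS] for data outside $BV$.

### Previous results

Carlier and Poon [CP] proved convergence of the JKO scheme assuming that the density stays bounded away from zero. They verified this assumption in special cases, including $d=1$.

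The best existence theorem I know in general dimension is due to Lin and Santambrogio [LS]. If $0<\alpha\le\rho_0\le\beta$ on $\mathbb T$, there is a weak solution with $\alpha\le\rho_t\le\beta$ and
$$J(\rho_t)\le\min\{At^{-1},\,Bt^{-1/3},\,J(\rho_0)\}.$$
The constants $A,B$ depend only on $\beta/\alpha$, and diverge with it.

Lin [L] has since extended the flow interchange method to functionals that are not geodesically convex, motivated by the use of $\int\rho^{-q}$ for lower bounds along JKO schemes. I have seen only excerpts of [L]. Hypothesis (2) below is weaker than the finiteness of any such negative moment.

For the different, $H^{-1}$, gradient flow of $J$, Giga and Kohn [GK] proved extinction estimates with a time depending on the datum.

### New results

**Theorem 1.** Let $\mu$ be a probability measure on $\mathbb T$. Let $f_0$ be the density of its absolutely continuous part, and put $\omega(s)=|\{f_0<s\}|$. Assume
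$$\int_0^1\omega(s)^{3/d}\,\frac{ds}{s}<\infty.\tag{2}$$
Then (1) has a weak solution on $(0,\infty)$ with $\rho_0=\mu$ and the following properties.

**(a) Smoothing.** For $t>0$ and $t'\ge0$,
$$J(\rho_t)\le\min\{Ct^{-1/3},J(\mu)\},\qquad \|\rho_t\|_\infty\le\max\{2,Ct^{-d/3}\},\qquad W_2(\rho_t,\rho_{t'})\le C|t-t'|^{1/3}.$$

**(b) Extinction.** There is $T_*$, depending only on $d$, such that $\rho_t\equiv1$ for $t\ge T_*$.

**(c) Bounds.** If $\mu\ge\alpha$ then $\rho_t\ge\alpha$, and if $\mu\le\beta$ then $\rho_t\le\beta$. If both hold with $\alpha>0$, then $\rho_t\equiv1$ for $t\ge C\log(\beta/\alpha)$.

**(d) Instantaneous positivity.** If $0<a\le\frac14$ and $\omega(2a)\le\frac14$, then
$$\rho_t\ge a\qquad\text{for all }t>C\int_0^{4a}\omega(s)^{3/d}\,\frac{ds}s.$$
In particular, $\rho$ is bounded away from zero on $[\delta,\infty)\times\mathbb T$ for every $\delta>0$.

Condition (2) does not restrict the singular part of $\mu$ or the large values of $f_0$. By Chebyshev's inequality it holds if $\int|\log f_0|^p<\infty$ for some $p>d/3$. It allows zeros such as $\exp(-|x|^{-\gamma})$ with $\gamma<3$.

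Compared with [LS], Theorem 1 removes the upper bound and replaces the lower bound by (2). It also makes the $t^{-1/3}$ estimate independent of the datum, and replaces the $t^{-1}$ decay by extinction.

The exponents in (a) are attained. Take $\mu=\frac12(1+\delta_0)$. The $W_2$ bound puts mass at least $\frac14$ in a ball of radius $Ct^{1/3}$. So, for small $t$, we have $\|\rho_t\|_\infty\ge ct^{-d/3}$ and, by Sobolev's inequality, $J(\rho_t)\ge ct^{-1/3}$. Conversely, the $L^\infty$ bound forces $W_2(\rho_t,\mu)\ge ct^{1/3}$.

For data with vacuum we use a relaxed formulation, in the spirit of Chen's varifold solutions of the Mullins–Sekerka problem [Ch].

**Definition.** Let $\Omega$ be a flat torus or $\mathbb R^d$. A *varifold solution* consists of:

- a narrowly continuous curve $(\rho_t)_{t\ge0}$ of probability measures, with $\rho\in L^\infty_{\rm loc}((0,\infty);BV\cap L^\infty)$;
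- fields $z,K,v$ with $|z|\le1$, $\int\rho_t(K_t^2+|v_t|^2)\in L^1_{\rm loc}(0,\infty)$, and $\partial_t\rho+\operatorname{div}(\rho v)=0$;
- a measurable family of nonnegative measures $V_t$, of finite mass $e(t)$, in the variables $(x,s,\nu)\in\Omega\times[0,\infty)\times S^{d-1}$.

For a.e. $t$, all $g\in C^1([0,\infty))$ with $g(0)=0$ and $g'$ bounded, and all smooth compactly supported $\psi$ and $X$, we require
$$-\int g(\rho)\operatorname{div}X=\int g'(s)\,X\cdot\nu\,dV_t,\tag{V1}$$
$$\int g(\rho)(K\psi-z\cdot\nabla\psi)=\int g'(s)\,\psi\,dV_t,\tag{V2}$$
$$\int g(\rho)(K\operatorname{div}X-v\cdot X)=\int g'(s)(\operatorname{div}X-\nu\cdot DX\,\nu)\,dV_t.\tag{V3}$$
With $e(0):=J(\rho_0)$, we also require, for $t_0=0$ and a.e. $t_0>0$, and for a.e. $t_1>t_0$,
$$e(t_1)+\int_{t_0}^{t_1}\!\!\int\rho|v|^2\le e(t_0).\tag{V4}$$

The measure $V_t$ records the position, height and normal of the level surfaces of $\rho_t$. Lemma 3 below shows that a varifold solution is a weak solution as long as $V_t$ stays away from height zero.

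**Theorem 2.**

1. Every probability measure on $\mathbb T$ is the initial datum of a varifold solution satisfying (a), (b) and (c).
2. Every probability measure $\mu$ on $\mathbb R^d$ is the initial datum of a varifold solution with $J(\rho_t)\le\min\{Ct^{-1/3},J(\mu)\}$ and $\|\rho_t\|_\infty\le Ct^{-d/3}$ for all $t>0$.

By (V1), $e(t)\ge J(\rho_t)$. We prove equality only under (2). We claim neither uniqueness nor convergence of the JKO scheme.

**Lemma 3.** Consider a varifold solution on $\mathbb T$, and let $0<a<1$. If $V_t(\{s<a\})=0$ for a.e. $t\in I$, then $\rho$ is a weak solution on $I$, with $\rho\ge a$, $v=-\nabla K$ and $e=J(\rho)$ a.e.

*Proof.* Choose $g$ strictly increasing on $[0,a]$ and equal to $1$ on $[a,\infty)$. The right sides of (V1)–(V3) vanish. By (V1), $g(\rho_t)$ is constant. Since $\rho_t\ge1$ on a set of positive measure, the constant is $1$, so $\rho_t\ge a$. Now (V2) says $K=-\operatorname{div}z$, and (V3) says $v=-\nabla K$. Hence $K\in L^2_{\rm loc}(I;H^1)$. Finally, $g(s)=s$ gives
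$$J(\rho_t)\le e(t)=\int\rho_tK_t\le J(\rho_t).\qquad\square$$

### Method

We use an implicit Euler scheme. From [LS] we take the use of the Rudin–Osher–Fatemi problem for regularity, and the inequality $\int\nabla f\cdot\nabla K\ge0$, which makes convex entropies decrease. There are three new ingredients:

- a coercive form of that inequality (Lemma 4);
- a lower bound on the speed of the flat regions where $\rho$ is maximal or minimal (Proposition 6);
- a Lyapunov functional that needs no pointwise bounds on $\rho$ (Section 4.1).

## 2. Calibrated functions

In this section $z$ calibrates $f$, and $K=-\operatorname{div}z$ is **Lipschitz**. Write $Df=\nu|Df|$. Note that $\int K=0$, and that $\int uK\le J(u)$ for all $u\in BV$. We recall two standard facts.

*Level sets.* By the coarea formula, the nonnegative function
$$s\mapsto\operatorname{Per}\{f>s\}-\int_{\{f>s\}}K$$
has integral zero. By lower semicontinuity, $z$ therefore calibrates $1_{\{f>s\}}$ and $1_{\{f\ge s\}}$ for every $s$. By coarea again, it calibrates $g(f)$ for every nondecreasing Lipschitz $g$.

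*First variation.* For smooth $X$ put $f_\varepsilon=f\circ(\mathrm{id}+\varepsilon X)^{-1}$. The quantity $J(f_\varepsilon)-\int f_\varepsilon K$ is minimal at $\varepsilon=0$. Differentiating gives
$$\int f\operatorname{div}(KX)=\int(\operatorname{div}X-\nu\cdot DX\,\nu)\,|Df|.\tag{3}$$

Let $P_r=e^{r\Delta}$ be the heat semigroup. Put $z^r=P_rz$ and $K^r=P_rK=-\operatorname{div}z^r$.

**Lemma 4.** For Lipschitz $\psi$ and $r>0$,
$$\int f\psi K=\int\psi\,|Df|+\int f\,z\cdot\nabla\psi,\tag{4}$$
$$\int f(z-z^r)\cdot\nabla\psi\le\int f\psi\,(K-K^r)\qquad\text{if }\psi\ge0,\tag{5}$$
$$\int|Dz^r|^2\,|Df|\le\frac1r\int f(K-K^r).\tag{6}$$
If $f$ is Lipschitz, then
$$\int\nabla f\cdot\nabla K\ \ge\ \frac1d\int K^2|\nabla f|\ \ge 0.\tag{7}$$

*Proof.* Integration by parts gives
$$\int f\psi K^r=\int\psi\,z^r\cdot\nu\,|Df|+\int f\,z^r\cdot\nabla\psi.\tag{$*$}$$
With $\psi=1$ this yields
$$\int(1-z^r\cdot\nu)\,|Df|=\int f(K-K^r).\tag{$**$}$$
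The integrand on the left is nonnegative, and the right side tends to $0$ with $r$. So letting $r\to0$ in $(*)$ proves (4). Subtracting $(*)$ from (4) proves (5).

Next we use the reverse Poincaré inequality for the heat semigroup (see [BGL]). By Jensen's inequality,
$$P_r|z|^2-|z^r|^2=2\int_0^rP_{r-t}|Dz^t|^2\,dt\ge2r|Dz^r|^2.$$
Hence
$$r|Dz^r|^2\le\tfrac12(1-|z^r|^2)\le1-z^r\cdot\nu,$$
and (6) follows from $(**)$.

Finally, $(K^r)^2\le d|Dz^r|^2$ and $K^r\to K$ uniformly. For Lipschitz $f$, the right side of (6) equals $\frac1r\int_0^r\int\nabla f\cdot P_t\nabla K\,dt$. Letting $r\to0$ gives (7). $\square$

**Lemma 5.** If $f\ge0$ and $\int f\le1$, then
$$J(f)^3\le\int f|K|^3\le C\int K^2\,|Df|+C\Big(\int f|\nabla K|^2\Big)^{3/4}.\tag{8}$$

*Proof.* Put $N=\int f|K|^3$. Hölder's inequality gives $J(f)=\int fK\le N^{1/3}$ and $\int fK^2\le N^{2/3}$. Taking $\psi=K|K|$ in (4),
$$N\le\int K^2|Df|+2\int f|K||\nabla K|\le\int K^2|Df|+2N^{1/3}\Big(\int f|\nabla K|^2\Big)^{1/2}.$$
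Young's inequality concludes. $\square$

The next proof uses two classical inequalities. The first is the isoperimetric inequality on $\mathbb T$:
$$\operatorname{Per}(E)\ge c\min\{|E|,1-|E|\}^{1-1/d}\qquad(0<|E|<1).$$
The second is the Michael–Simon inequality ([MS]; [Si, §18]). Let $\Sigma\subset\mathbb R^{n+1}$, $n\ge2$, be a multiplicity-one rectifiable $n$-varifold with generalized mean curvature $H\in L^1_{\rm loc}$. Then, for $0\le\chi\in C^1_c$,
$$\|\chi\|_{L^{n/(n-1)}(\Sigma)}\le C_n\int_\Sigma(|\nabla\chi|+\chi|H|).$$

**Proposition 6 (facet estimate).** Let $z$ calibrate $1_E$, with $0<|E|<1$ and $K$ Lipschitz. Suppose that $L\in H^2(\mathbb T)$ and $\lambda\ge0$ satisfy
$$L\le K\ \text{ on }\mathbb T,\qquad L=K\ \text{ on }E,\qquad-\Delta L\le\lambda\ \text{ a.e. on }E.$$
Then, for some $c_0=c_0(d)>0$:

1. if $|E|\le\frac12$, then $\lambda\ge c_0|E|^{-3/d}$;
2. in every case, either $\lambda\ge c_0(1-|E|)^{1-1/d}$ or $\int_E|\nabla K|^2\ge c_0$.

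*Proof.* Let $p=\operatorname{Per}(E)>0$.

*Step 1: curvature bounds.* On $E$ we have $K-K^r\le L-P_rL$. Also $(L-P_rL)/r\to-\Delta L$ in $L^2$. So for bounded $\psi\ge0$,
$$\limsup_{r\to0}\frac1r\int_E\psi(K-K^r)\le\lambda\int_E\psi.\tag{9}$$
Taking $\psi=1$ and using (6),
$$\limsup_{r\to0}\int|Dz^r|^2|D1_E|\le\lambda|E|,\qquad\int K^2|D1_E|\le d\lambda|E|.\tag{10}$$

*Step 2: a Green-type inequality.* Let $\psi\ge0$ be smooth, and define the vector field
$$Y_j=(\operatorname{div}z^t)\,\partial_j\psi+\sum_i(\partial_jz^t_i-\partial_iz^t_j)\,\partial_i\psi.$$
Direct differentiation gives $\operatorname{div}Y=(\operatorname{div}z^t)\Delta\psi+\Delta z^t\cdot\nabla\psi$. Integrating over $E$ and using $\Delta z^t=\partial_tz^t$,
$$\int_EK^t(-\Delta\psi)\le-\int_E\partial_tz^t\cdot\nabla\psi+C\|\nabla\psi\|_\infty\int|Dz^t|\,|D1_E|.$$
Average over $t\in(0,r)$. The first term on the right becomes $\frac1r\int_E(z-z^r)\cdot\nabla\psi$, which we bound by (5) and (9). We bound the second by Cauchy–Schwarz and (10). Letting $r\to0$,
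$$\int_EK(-\Delta\psi)\le\lambda\int_E\psi+C\|\nabla\psi\|_\infty\sqrt{\lambda|E|p}.\tag{11}$$

*Step 3: proof of assertion 1.* For $\ell>0$ take $\psi=\int_\varepsilon^{\ell^2}P_t1_E\,dt$. Then $0\le\psi\le\ell^2$ and $|\nabla\psi|\le C\ell$. Also $-\Delta\psi=P_\varepsilon1_E-h$, where $h=P_{\ell^2}1_E$. Since $\int_EK=p$, letting $\varepsilon\to0$ in (11) gives
$$p-\int_EKh\le\lambda\ell^2|E|+C\ell\sqrt{\lambda|E|p}.$$

The heat kernel $\Gamma_t$ of $\mathbb T$ satisfies $\|\Gamma_t-1\|_\infty\le Ct^{-d/2}$ for all $t>0$. Since $D1_E$ has total integral zero,
$$h\le|E|+C\ell^{-d}|E|,\qquad|\nabla h|=|(\Gamma_{\ell^2}-1)*D1_E|\le C\ell^{-d}p.$$
By (4), it follows that $\int_EKh\le(\frac12+C\ell^{-d}|E|)\,p$.

Choose $\ell=C'|E|^{1/d}$, with $C'$ so large that this is at most $\frac34p$. Young's inequality then gives $p\le C\lambda|E|^{1+2/d}$. Since $p\ge c|E|^{1-1/d}$, assertion 1 follows.

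*Step 4: proof of assertion 2.* By assertion 1 we may assume $|E|>\frac12$. By (3), the reduced boundary of $E$ has generalized mean curvature of modulus $|K|$.

Suppose $d\ge3$. Apply the Michael–Simon inequality to the periodic lift of this boundary, with a fixed cutoff equal to $1$ on $[0,1]^d$. Together with (10), this gives
$$p^{\frac{d-2}{d-1}}\le C\big(p+\sqrt{\lambda p}\big).$$
So there is $p_0=p_0(d)>0$ such that $p\le p_0$ implies $\lambda\ge p$. For $d\le2$ the same implication follows by considering $E\times(\mathbb R/\mathbb Z)^{3-d}$, which is calibrated by $(z,0)$.

If $p\le p_0$, the isoperimetric inequality now gives the first alternative. If $p>p_0$, then (8) and (10) give
$$p_0^3\le C\lambda+C\Big(\int_E|\nabla K|^2\Big)^{3/4},$$
so one of the two alternatives holds. $\square$

## 3. An implicit scheme

Let $\mathcal R\phi$ denote the minimizer of $J(u)+\frac12\int(u-\phi)^2$. For bounded $\phi$ we use the following standard facts (see [C+]):

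- $\phi-\mathcal R\phi=-\operatorname{div}z$ for some $z$ calibrating $\mathcal R\phi$. In particular, $\mathcal R$ preserves the mean.
- $\mathcal R$ preserves order, and commutes with translations and with adding constants. So it is nonexpansive in $L^\infty$ and preserves every modulus of continuity.

**Proposition 7.** Let $\tau>0$, and let $\sigma$ be a Lipschitz probability density with $a=\min\sigma>0$ and $b=\max\sigma$. There is a Lipschitz probability density $\rho$ with $a\le\rho\le b$, calibrated by a field $z$ with $K$ Lipschitz, such that
$$\phi:=K+\tau(\rho-1)\in H^2,\qquad\rho-\sigma=\tau\operatorname{div}(\rho\nabla\phi).\tag{12}$$

*Proof.* Let $\mathcal X$ be the space of continuous functions of mean zero. For $\phi\in\mathcal X$ put
$$\rho=1+\mathcal R\phi/\tau,\qquad K=\phi-\mathcal R\phi,\qquad\hat\rho=\max\{a,\min\{\rho,b\}\}.$$
Let $\Phi(\phi)$ be the mean-zero solution $u\in H^1$ of $\tau\operatorname{div}(\hat\rho\nabla u)=\rho-\sigma$. By the De Giorgi–Nash theorem [GT, Ch. 8], for some $\gamma=\gamma(a,b,d)\in(0,1)$,
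$$\|u\|_{C^\gamma}+\|u\|_{H^1}\le C(a,b,\tau,d)\,\|\rho-\sigma\|_\infty.$$
This estimate and uniqueness for the linear problem show that $\Phi:\mathcal X\to\mathcal X$ is compact and continuous.

Suppose $\phi=\theta\Phi(\phi)$ with $0<\theta\le1$, so that
$$\tau\operatorname{div}(\hat\rho\nabla\phi)=\theta(\rho-\sigma).$$
Then $\phi\in C^\gamma$, hence $\hat\rho\in C^\gamma$, hence $\phi\in C^{1,\gamma}$ by Schauder theory. So $\rho$, $\hat\rho$ and $K$ are Lipschitz, and $\phi\in H^2$ [GT, Ch. 8].

Test the equation with $f=(\rho-b)_+$, which is calibrated by $z$. By (7),
$$\theta\int f^2\le\theta\int(\rho-\sigma)f=-\tau b\int\nabla f\cdot(\nabla K+\tau\nabla\rho)\le0.$$
Thus $\rho\le b$. Testing with $\min\{\rho-a,0\}$ gives $\rho\ge a$ in the same way.

Hence $\hat\rho=\rho$, and $\|\phi\|_\infty$ is bounded independently of $\theta$. The Leray–Schauder theorem [GT, Theorem 11.3] gives a fixed point of $\Phi$, which solves (12). $\square$

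Now let $\mu$ be **any** probability measure on $\mathbb T$. For $n\ge1$ put
$$\sigma^n=P_{1/n}\mu,\qquad\Lambda=2+\max\sigma^n+\frac1{\min\sigma^n}+J(\sigma^n),\qquad\tau=\frac1{n\Lambda^4}.$$
Starting from $\sigma^n$ at $k=0$, iterate Proposition 7 to obtain $(\rho_k,z_k,K_k,\phi_k)$ for $k\ge1$. Write
$$J_k=J(\rho_k),\qquad M_k=\max\rho_k,\qquad m_k=\min\rho_k,$$
$$\mathcal D_k=\int\rho_k|\nabla K_k|^2,\qquad S_k=\int\nabla\rho_k\cdot\nabla K_k,\qquad N_k=\int\rho_k|K_k|^3.$$
The sequence $M_k$ is nonincreasing and $m_k$ is nondecreasing. Both lie in $[1/\Lambda,\Lambda]$.

**Energy.** We have
$$J_k-J_{k-1}\le\int K_k(\rho_k-\rho_{k-1})=-\tau\mathcal D_k-\tau^2\int\nabla(\rho_k^2/2)\cdot\nabla K_k.$$
By (7), therefore,
$$J_k+\tau\mathcal D_k\le J_{k-1}.\tag{13}$$

**Entropies.** Let $H$ be smooth and convex, and let $g'(s)=sH''(s)$. By (12) and (7),
$$\int\big(H(\rho_k)-H(\rho_{k-1})\big)\le\int H'(\rho_k)(\rho_k-\rho_{k-1})\le-\tau\int\nabla g(\rho_k)\cdot\nabla K_k\le0.$$
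By approximation, $\int H(\rho_k)$ is nonincreasing for every convex $H$. For $\mathcal H(\rho)=\int\rho\log\rho$ we get
$$\mathcal H(\rho_k)+\tau S_k\le\mathcal H(\rho_{k-1}).\tag{14}$$

**Displacement.** The extra flux $\tau\rho_k\nabla\rho_k$ in (12) has $L^1$ norm at most $\tau\Lambda^2\le1/n$. Hence
$$W_1(\rho_k,\rho_{k-1})\le\tau\big(\sqrt{\mathcal D_k}+1\big).\tag{15}$$

**Facets.** Suppose $k\ge1$ and $\rho_k\not\equiv1$. Let $E_k=\{\rho_k=M_k\}$ and $F_k=\{\rho_k=m_k\}$.

Both sets have positive measure. Indeed, for $s<M_k$ the open set $U=\{\rho_k>s\}$ is nonempty, and if $|U|\le\frac12$ then
$$c|U|^{1-1/d}\le\operatorname{Per}(U)=\int_UK_k\le\|K_k\|_\infty|U|.$$
So $|U|$ stays bounded below as $s\uparrow M_k$. The argument for $F_k$ is the same.

Since $\nabla\rho_k=0$ a.e. on $E_k\cup F_k$, equation (12) reads $\rho_k-\rho_{k-1}=\tau\rho_k\Delta\phi_k$ there. The functions
$$L^+=K_k-\tau(M_k-\rho_k),\qquad L^-=-K_k-\tau(\rho_k-m_k)$$
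differ from $\phi_k$ and $-\phi_k$, respectively, by constants. So Proposition 6 applies to $(E_k,z_k,L^+)$ and to $(F_k,-z_k,L^-)$, with, respectively,
$$\lambda=\frac{M_{k-1}-M_k}{\tau M_k}\qquad\text{and}\qquad\lambda=\frac{m_k-m_{k-1}}{\tau m_k}.\tag{16}$$

## 4. Uniform estimates

Put $\rho^n_0=\sigma^n$, and $\rho^n_t=\rho_k$ for $t\in((k-1)\tau,k\tau]$. Define $z^n,K^n,\mathcal D^n,N^n$ in the same way.

We repeatedly use a counting principle. Let $(x_k)$ be monotone and let $I$ be an interval. Let $\mathcal A$ be a set of indices for which $x_k\in I$ and $|x_k-x_{k-1}|\ge\gamma\tau$. All these steps except possibly the first lie inside $I$, so
$$\tau\,\#\mathcal A\le\tau+|I|/\gamma.\tag{17}$$

### 4.1 Total variation

Let $\eta_r$ be the probability density on $\mathbb R^d$ proportional to $e^{-|x|/r}$, and put $\mathcal H_r(\rho)=\mathcal H(\eta_r*\rho)$.

**Lemma 8.** For positive Lipschitz probability densities $\rho,\sigma$ on $\mathbb T$,
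$$0\le\mathcal H(\rho)-\mathcal H_r(\rho)\le CrJ(\rho),\qquad|\mathcal H_r(\rho)-\mathcal H_r(\sigma)|\le W_1(\rho,\sigma)/r.$$

*Proof.* Since $|\nabla\eta_r|\le\eta_r/r$, the function $\log(\eta_r*\rho)$ is $1/r$-Lipschitz. By convexity,
$$\mathcal H_r(\rho)-\mathcal H_r(\sigma)\le\int(\rho-\sigma)\,\eta_r*\log(\eta_r*\rho)\le W_1(\rho,\sigma)/r.$$
Exchanging $\rho$ and $\sigma$ proves the second claim.

Jensen's inequality gives $\mathcal H_r\le\mathcal H$. Since $\eta_1$ is even, $\partial_r(\eta_r*\rho)=-\operatorname{div}j$, where
$$j(x)=\int y\,\eta_1(y)\big(\rho(x-ry)-\rho(x)\big)\,dy,\qquad\|j\|_{L^1}\le CrJ(\rho).$$
Thus $|\partial_r\mathcal H_r(\rho)|=|\int j\cdot\nabla\log(\eta_r*\rho)|\le CJ(\rho)$. Integrate in $r$. $\square$

Fix $0<r\le1$ and define
$$G_k=\mathcal H(\rho_k)-\mathcal H_r(\rho_k)+rJ_k,\qquad\text{so that}\quad rJ_k\le G_k\le CrJ_k.$$
By (13)–(15), Lemma 8 and Young's inequality,
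$$\frac{G_k-G_{k-1}}\tau\le-S_k-r\mathcal D_k+\frac{\sqrt{\mathcal D_k}+1}r\le-S_k-\mathcal D_k^{3/4}+Cr^{-3}.$$
By (7) and (8), $J_k^3\le N_k\le C(S_k+\mathcal D_k^{3/4})$. Therefore
$$\frac{G_k-G_{k-1}}\tau\le-cN_k+Cr^{-3}\le r^{-3}(C-cG_k^3).\tag{18}$$

So there is $A=A(d)\ge1$ such that $G_k>A$ implies $G_{k-1}-G_k\ge c\tau r^{-3}G_k^3$. In particular, the indices with $G_k>A$ form an initial segment on which $G_k$ decreases.

Apply (17) to the intervals $(2^jA,2^{j+1}A]$, $j\ge0$. At most $C\log\Lambda$ of them are visited, so
$$\tau\,\#\{k\ge1:G_k>A\}\le Cr^3+C\tau\log\Lambda.$$
If $r\ge1/\Lambda$, the right side is at most $C_1r^3$, with $C_1=C_1(d)$. Hence $J_k\le A/r$ whenever $k\tau>C_1r^3$. If $r<1/\Lambda$, the same conclusion holds because $J_k\le\Lambda$. Choosing $r=\min\{1,(t/(2C_1))^{1/3}\}$ gives, for all $n$ and all $t>0$,
$$J(\rho^n_t)\le C\max\{1,t^{-1/3}\}.\tag{19}$$

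It follows that
$$\int_t^\infty\mathcal D^n\le C\max\{1,t^{-1/3}\}.\tag{20}$$
Indeed, by (13) the integral is at most $J(\rho^n_{t/2})$ if $t\ge2\tau$, and at most $\Lambda\le\tau^{-1/3}$ otherwise.

Finally, take $r=\min\{1,t^{1/3}\}$. Then $G_{\lceil t/\tau\rceil}\le C$ by (19), and summing (18) gives
$$\int_{t+\tau}^{2t}N^n\le C\max\{1,t\}\qquad(t\ge\tau).\tag{21}$$

### 4.2 Upper bound

If $M_k>2$, then $|E_k|\le1/M_k<\frac12$. Proposition 6 and (16) give
$$M_{k-1}-M_k\ge c\tau M_k^{1+3/d}.$$
For $b\ge2$, apply (17) to the intervals $(2^jb,2^{j+1}b]$. This gives
$$\tau\,\#\{k\ge1:M_k>b\}\le Cb^{-3/d}+C\tau\log\Lambda.$$
Since $\tau\log\Lambda\to0$, for every $t>0$ we obtain
$$\limsup_n\ \sup_{t'\ge t}\|\rho^n_{t'}\|_\infty\le\max\{2,Ct^{-d/3}\}.\tag{22}$$

### 4.3 Lower bound

This is the only estimate that uses (2). We have $\sigma^n\ge P_{1/n}f_0$. The monotonicity of convex entropies and Jensen's inequality give
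$$\int(s-\rho_k)_+\le\int(s-\sigma^n)_+\le\int(s-f_0)_+\le s\,\omega(s).$$
Taking $s=2m_k$ yields $|F_k|\le2\omega(2m_k)$.

Let $a$ be as in Theorem 1(d). If $m_k\le a$, then $0<|F_k|\le\frac12$, and Proposition 6 with (16) gives
$$m_k-m_{k-1}\ge c\tau\,m_k\,\omega(2m_k)^{-3/d}.$$
Apply (17) to the intervals $(2^{-j-1}a,2^{-j}a]$, $j\ge0$. Since $\omega$ is nondecreasing,
$$\begin{aligned}\tau\,\#\{k\ge1:m_k\le a\}&\le C\sum_{j\ge0}\omega(2^{1-j}a)^{3/d}+C\tau\log\Lambda\\&\le C\int_0^{4a}\omega(s)^{3/d}\frac{ds}s+C\tau\log\Lambda.\end{aligned}\tag{23}$$

### 4.4 Extinction

Let $k_1=\lceil1/\tau\rceil$. By (19) and (22), for large $n$ we have $J_{k_1},M_{k_1}\le C_2$, with $C_2=C_2(d)$.

Call an index $k>k_1$ *bad* if $\mathcal D_k\ge c_0$. By (13),
$$\tau\,\#\{\text{bad indices}\}\le C_2/c_0.$$

Suppose $k>k_1$ is not bad and $M_k>1$. Then $\int_{E_k}|\nabla K_k|^2\le\mathcal D_k<c_0$, so the first alternative in assertion 2 of Proposition 6 holds. Since $1-|E_k|\ge(M_k-1)/M_k$, formula (16) gives
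$$M_{k-1}-M_k\ge c\tau(M_k-1)^{1-1/d}.$$

Apply (17) to $M_k-1$ on the intervals $(2^{-j-1}C_2,2^{-j}C_2]$, for $0\le j<q$. The $j$-th interval contributes at most $\tau+C2^{-j/d}$. Adding the bad indices and the indices $k\le k_1$,
$$\tau\,\#\{k\ge1:M_k>1+2^{-q}C_2\}\le T_*+q\tau,$$
where $T_*$ depends only on $d$. Letting $n\to\infty$ and then $q\to\infty$,
$$\limsup_n\|\rho^n_t\|_\infty\le1\qquad\text{for }t>T_*.\tag{24}$$

Now suppose $0<\alpha\le\mu\le\beta$. Whenever $\rho_k\not\equiv1$, one of $E_k,F_k$ has measure at most $\frac12$. By Proposition 6 and (16), $\log(M_k/m_k)$ then decreases by at least $\log(1+c_0\tau)\ge c\tau$ at step $k$. Hence
$$\rho^n_t\equiv1\qquad\text{for }t>C\log(\beta/\alpha).\tag{25}$$

## 5. Proof of the theorems on the torus

**Step 1: compactness of the densities.** Suppose $u\ge0$ satisfies $\int_t^\infty u\le C\max\{1,t^{-1/3}\}$ for all $t>0$. Then
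$$\int_t^{t+h}\sqrt u\le Ch^{1/3}\qquad(t\ge0,\ 0<h\le1).\tag{26}$$
For $t\ge h$ this is Cauchy–Schwarz. For $t<h$, sum that case over the intervals $[2^{-j}h,2^{1-j}h]$, $j\ge0$, as in the appendix of [LS].

By (15), (20) and (26),
$$W_1(\rho^n_t,\rho^n_{t'})\le C(|t-t'|+\tau)^{1/3}\qquad\text{for }|t-t'|\le\tfrac12.$$
By Arzelà–Ascoli, a subsequence converges in $W_1$, for every $t\ge0$, to a continuous curve $\rho$ with $\rho_0=\mu$. By (19) and (22), the convergence is strong in $L^p(\mathbb T)$ for every $t>0$ and $p<\infty$. It is also strong in $L^p_{\rm loc}((0,\infty)\times\mathbb T)$.

Property (b) follows from (24), unit mass and continuity. Property (c) follows from the monotonicity of $m_k$ and $M_k$, and from (25). The first two bounds in (a) follow from (19), (b), (22), and $J_k\le J(\sigma^n)\le J(\mu)$.

**Step 2: the discrete identities.** Put $v^n=-\nabla K^n$. Let $V^n_t$ be the image of $|\nabla\rho^n_t|\,dx$ under
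$$x\mapsto\big(x,\ \rho^n_t(x),\ \nabla\rho^n_t(x)/|\nabla\rho^n_t(x)|\big).$$
Its mass is $J(\rho^n_t)$.

These objects satisfy (V1)–(V3) exactly. For nondecreasing $g$, the three identities are the chain rule, (4) and (3), applied to $f=g(\rho^n_t)$. Every admissible $g$ is a difference of two nondecreasing ones.

**Step 3: passage to the limit.** By (20) and (21), $\sqrt{\rho^n}\,v^n$ and $\sqrt{\rho^n}\,K^n$ are bounded in $L^2_{\rm loc}((0,\infty)\times\mathbb T)$. Along a subsequence they converge weakly to limits $w$ and $\kappa$, and $z^n$ converges weakly-$*$ to some $z$ with $|z|\le1$.

Set $v=w/\sqrt\rho$ and $K=\kappa/\sqrt\rho$ on $\{\rho>0\}$, and set both to zero elsewhere. The function $g(s)/\sqrt s$ extends continuously by $0$ at $s=0$. So the strong convergence of $\rho^n$ gives, in distributions,
$$g(\rho^n)v^n\to g(\rho)v,\qquad g(\rho^n)K^n\to g(\rho)K,\qquad g(\rho^n)z^n\to g(\rho)z.$$

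By Helly's theorem we may assume $J(\rho^n_t)\to e(t)$ for all $t>0$, with $e$ nonincreasing. On compact time intervals in $(0,\infty)$, the measures $V^n_t\,dt$ have bounded mass and, by (22), a common compact support. So a subsequence converges. The limit has time marginal $e(t)\,dt$, and therefore has the form $V_t\,dt$ with $V_t$ of mass $e(t)$.

Multiply (V1)–(V3) by a test function of time and pass to the limit. Using countable dense families of $g,\psi,X$, we obtain (V1)–(V3) for a.e. $t$.

The continuity equation follows from (12), because the extra flux has $L^1$ norm at most $1/n$. Inequality (V4) follows from (13) and weak lower semicontinuity, since $\rho|v|^2\le|w|^2$. Thus $\rho$ is a varifold solution.

The function $u(t)=\int\rho_t|v_t|^2$ inherits (20). The continuity equation gives $W_2(\rho_t,\rho_{t'})\le\int_t^{t'}\sqrt u$ for $t<t'$ [AGS, Theorem 8.3.1]. So (26) proves the last bound in (a) when $|t-t'|\le1$. Otherwise that bound is trivial, since $\mathbb T$ is bounded. This proves part 1 of Theorem 2.

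**Step 4: proof of Theorem 1.** Assume (2), and let $a$ be as in (d). Let $\delta>C\int_0^{4a}\omega^{3/d}\,ds/s$, with $C$ from (23). Then $\rho^n>a$ on $[\delta,\infty)\times\mathbb T$ for all large $n$. This proves (d).

It also shows that $V_t(\{s<a\})=0$ for a.e. $t>\delta$. By Lemma 3, $(\rho,z)$ is a weak solution on $(\delta,\infty)$.

Condition (2) implies $\omega(0+)=0$, so every sufficiently small $a$ is admissible. It also implies that $\int_0^{4a}\omega^{3/d}\,ds/s\to0$ as $a\to0$. Hence $\delta$ can be taken arbitrarily small, and $\rho$ is a weak solution on $(0,\infty)$. $\square$

## 6. The whole space

We prove part 2 of Theorem 2. By (19), (21), (22) and Hölder's inequality, the solutions constructed above satisfy, for $0<t\le1$ and $t'\ge0$,
$$\begin{gathered}e(t)\le Ct^{-1/3},\qquad\|\rho_t\|_\infty\le Ct^{-d/3},\\ \int_t^{2t}\!\!\int\rho K^2\le Ct^{1/3},\qquad W_2(\rho_t,\rho_{t'})\le C|t-t'|^{1/3}.\end{gathered}\tag{27}$$
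Moreover, $J(\rho_t)\le e(t)$ for every $t>0$.

A varifold solution on $\mathbb T$ gives one on $\mathbb T_R=\mathbb R^d/R\mathbb Z^d$ as follows. Evaluate $(R^{-d}\rho,\ z,\ R^{-1}K,\ R^{-2}v)$ at $(t/R^3,x/R)$. As varifold, take $R^{-1}$ times the image of $V_{t/R^3}$ under $(x,s,\nu)\mapsto(Rx,R^{-d}s,\nu)$. The bounds (27) are invariant under this scaling, and now hold for $t\le R^3$.

Let $\mu$ be a probability measure on $\mathbb R^d$. Its projection $\mu_R$ to $\mathbb T_R$ satisfies $J(\mu_R)\le J(\mu)$. Let $\rho^R$ be the solution on $\mathbb T_R$ with datum $\mu_R$, viewed on $[-R/2,R/2)^d$. The $W_2$ bound and Chebyshev's inequality give
$$\rho^R_t(\{|x|\ge2\ell\})\le\mu(\{|x|\ge\ell\})+Ct^{2/3}\ell^{-2}.$$
So the family is tight, uniformly on bounded time intervals.

Tightness and (27) give a subsequence $R\to\infty$ that converges narrowly, for each $t$, to a narrowly continuous curve of probability measures starting at $\mu$. For $t>0$ the convergence is strong in $L^p_{\rm loc}$ for all $p<\infty$.

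The bounds (27) and (V4) allow us to repeat Step 3 of Section 5 with compactly supported test functions. This gives the continuity equation and (V1)–(V3).

For (V4), we must check that no mass of $V^R$ escapes to infinity. Apply (V2) on $\mathbb T_R$ with $g(s)=s$ and a cutoff $0\le\psi\le1$ that vanishes on $B_\ell$ and equals $1$ outside $B_{2\ell}$. For $1\le\ell<R/4$ and $0<t_0<t_1$,
$$\int_{t_0}^{t_1}V^R_t(\{|x|\ge2\ell\})\,dt\le\int_{t_0}^{t_1}\!\!\int_{|x|\ge\ell}\rho^R\big(|K^R|+C\big).$$
By Cauchy–Schwarz, (27) and tightness, the right side tends to $0$ as $\ell\to\infty$, uniformly in large $R$.

So, for a.e. $t$, the mass of the limit varifold equals the Helly limit of $e^R(t)$, and (V4) passes to the limit. The bounds on $J(\rho_t)$ and $\|\rho_t\|_\infty$ follow by lower semicontinuity. $\square$

## References

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.

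[BGL] D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.

[C+] A. Chambolle, V. Caselles, D. Cremers, M. Novaga, T. Pock, An introduction to total variation for image analysis, in *Theoretical Foundations and Numerical Methods for Sparse Recovery*, De Gruyter, 2010.

[Ch] X. Chen, Global asymptotic limit of solutions of the Cahn–Hilliard equation, *J. Differential Geom.* 44 (1996).

[CP] G. Carlier, C. Poon, On the total variation Wasserstein gradient flow and the TV-JKO scheme, *ESAIM Control Optim. Calc. Var.* 25 (2019); arXiv:1703.00243.

[GK] Y. Giga, R. V. Kohn, Scale-invariant extinction time estimates for some singular diffusion equations, *Discrete Contin. Dyn. Syst.* 30 (2011).

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[L] K. Lin, Geodesically semiconvex approximations in the Wasserstein space and applications to flow interchange, arXiv:2611.14273 (2026).

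[LS] K. Lin, F. Santambrogio, Existence of a solution of the TV Wasserstein gradient flow, arXiv:2601.22847 (2026).

[MS] J. H. Michael, L. M. Simon, Sobolev and mean-value inequalities on generalized submanifolds of $\mathbb R^n$, *Comm. Pure Appl. Math.* 26 (1973).

[Si] L. Simon, *Lectures on Geometric Measure Theory*, Australian National University, 1983.
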